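\documentclass[11pt,leqno,a4paper]{amsproc}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoAB}{Theorem (Alazard--Bresch)}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\RE}{Re}
\def\xT{\mathbf{T}}
\def\xR{\mathbf{R}}
\def\xZ{\mathbf{Z}}
\def\dd{\,\mathrm{d}}
\def\fract{\frac{\mathrm{d}}{\mathrm{d}t}}
\def\fractt{\frac{\mathrm{d}^2}{\mathrm{d}t^2}}
\def\cA{\mathcal{A}}
\def\cC{\mathcal{C}}
\def\cL{\mathcal{L}}
\numberwithin{equation}{section}

\title[Convex decay of the area for the Hele-Shaw equation]{Convex decay of the area for the Hele-Shaw equation: a dimension-free criterion and a counterexample}
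\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Alazard and Bresch proved that the area of the free surface is a convex function of time for the Hele-Shaw equation, provided that the initial slope and the initial velocity are both below a threshold of order $d^{-1/2}$ in dimension $d$. We show that no condition on the velocity is needed and that the threshold can be taken independent of the dimension: it suffices that the initial slope be at most $1/17$, or $1/5$ when $d=1$. We also show that the condition on the slope cannot be dropped. In every dimension there is an explicit analytic initial surface, of slope less than $6$, for which convexity fails. Finally, for data of any size, the area is convex after a time proportional to the initial oscillation. The proofs rest on a geometric formula for the second derivative of the area and on a Carleson type inequality for the Hessian of the pressure, with constants independent of $d$.
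\end{abstract}

\maketitle

\section{Introduction}

\subsection*{The equation}
Let $\xT^d=(\xR/2\pi\xZ)^d$. To a smooth function $h$ on $\xT^d$ we associate
$$
\Omega=\{(x,y)\in\xT^d\times\xR: y<h(x)\},\qquad \Sigma=\partial\Omega .
$$
We write $n$ for the outward unit normal, $\mathrm{d}\sigma$ for the surface measure and $\kappa=-\dv\big(\nabla h/\sqrt{1+|\nabla h|^2}\big)$ for the mean curvature. If $\mathcal{H}(\psi)$ is the bounded harmonic extension of $\psi$ to $\Omega$, the Dirichlet-to-Neumann operator is $G(h)\psi=\sqrt{1+|\nabla h|^2}\,\partial_n\mathcal{H}(\psi)|_{\Sigma}$. We study the \textbf{Hele-Shaw} equation
\begin{equation}\label{HS}
\partial_t h+G(h)h=0,\qquad h|_{t=0}=h_0,
\end{equation}
also called the one-phase Muskat problem. It governs the surface of a heavy fluid obeying Darcy's law. By a smooth solution we mean a solution in $C^\infty([0,T]\times\xT^d)$.

We use three facts from Alazard--Meunier--Smets \cite[Theorem 2.1, Propositions 2.4 and 2.6]{AMS}. Every $h_0\in C^\infty(\xT^d)$ generates a unique smooth solution for some $T>0$. Two solutions which are ordered initially remain ordered. The slope $\|\nabla h(t)\|_{L^\infty}$ is non-increasing.

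\subsection{Strong Lyapunov functionals}
Following \cite{Aconv,AB}, a functional is called a \textbf{strong Lyapunov functional} if it is non-increasing and convex in time along smooth solutions. Its dissipation rate is then a second monotone quantity, usually of higher order. For \eqref{HS}, this property holds without any size restriction for $\int h^2\dd x$ (see \cite{AMS}), and for $\int\Phi(h)\dd x$ when $\Phi$ and $\Phi'$ are convex (see \cite{Aconv}).

This paper is about the area and its dissipation rate,
$$
\cA(h)=\int_{\xT^d}\sqrt{1+|\nabla h|^2}\dd x,\qquad J(h)=\int_{\xT^d}\kappa\,G(h)h\dd x ,
$$
which satisfy $\fract\cA(h)=-J(h)$. Alazard and Bresch \cite{AB} proved that $J(h)\ge0$ for every $h$, so the area decays, and that $J(h)$ is a nonlinear version of the squared $\dot H^{3/2}$-norm. On convexity they obtained the following result \cite[Theorem 2.3]{AB}. (Numbering and constants are those of the arXiv version of April 2020.)

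\begin{theoAB}
There is an explicit constant $c_d<1/(832\,d)$ such that, if
\begin{equation}\label{ABhyp}
\|\nabla h_0\|_{L^\infty}^2\le c_d\quad\text{and}\quad\|G(h_0)h_0\|_{L^\infty}^2\le c_d,
\end{equation}
then a smooth solution of \eqref{HS} satisfies
\begin{equation}\label{ABconc}
\fract J(h)+\frac12\int_{\xT^d}\frac{|\nabla^2h|^2+|\nabla\partial_th|^2}{(1+|\nabla h|^2)^{3/2}}\dd x\le0 .
\end{equation}
\end{theoAB}

The bound on $c_d$ follows from its defining equation \cite[Remark 2.4]{AB}, which forces $4\sqrt{13\,d\,c_d}<1/2$.

Much has since been learned about large solutions. Lipschitz data generate global viscosity solutions (Dong--Gancedo--Nguyen \cite{DGN}, Schwab--Tu--Turanova \cite{STT}). Alazard and Koch \cite{AK} constructed a general semi-flow, showed that all the norms $\|\nabla h\|_{L^p}$ decay, and proved eventual regularity. These works do not address the sign of the second derivative of the area. To our knowledge the theorem above has remained the best result on that question, and it was not known whether any smallness is needed.

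\subsection{Main results and plan of the paper}
The table compares our results with \cite{AB}. Here $\osc h_0=\max h_0-\min h_0$.

\medskip
\begin{center}\small
\begin{tabular}{@{}llll@{}}
\toprule
Initial slope & Other assumption & Is the area convex? & See\\
\midrule
$\le\sqrt{c_d}<0.035/\sqrt d$ & $|G(h_0)h_0|\le\sqrt{c_d}$ & yes & \cite{AB}\\
$\le1/17$, any $d$ & none & yes & Th.~\ref{T1}\\
$\le1/5$, $d=1$ & none & yes & Th.~\ref{T1}\\
$\le5.75$, any $d$ & none & not always & Th.~\ref{T2}\\
arbitrary, any $d$ & none & yes, for $t\ge71\osc h_0$ & Th.~\ref{T3}\\
\bottomrule
\end{tabular}
\end{center}
\medskip

The theorems are stated in Section~\ref{S:2}. Section~\ref{S:3} computes the second derivative of the area, and Section~\ref{S:4} bounds it from below in any dimension. Section~\ref{S:5} treats $d=1$ and contains the counterexample. Section~\ref{S:6} deals with arbitrary data. The appendix checks that Theorem~\ref{T1} implies the theorem of Alazard and Bresch.

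\section{Statements of the main results}\label{S:2}

\subsection{A condition on the slope alone}
The normal velocity of the surface, seen from a frame falling at unit speed, is
$$
v=\frac{1-G(h)h}{\sqrt{1+|\nabla h|^2}} .
$$
This function is positive. With $\nabla_T$ denoting the tangential gradient, we set
$$
E(h)=\int_\Sigma\big(|\nabla_Tv|^2+\kappa^2v^2\big)\dd\sigma ,
$$
and we define
$$
C_1=5,\qquad C_d=17\quad\text{for all }d\ge2 .
$$

\begin{theorem}\label{T1}
Let $d\ge1$ and let $h$ be a smooth solution of \eqref{HS} such that $m=\|\nabla h_0\|_{L^\infty}\le1/C_d$. Then, for all $t\in[0,T]$,
\begin{equation}\label{main}
\fract J(h)+(1-C_dm)E(h)\le0 .
\end{equation}
In particular, $t\mapsto\cA(h(t))$ is convex.
\end{theorem}

\begin{remark}
$i)$ Under the assumption \eqref{ABhyp}, the inequality \eqref{main} implies \eqref{ABconc}; see Appendix~\ref{App}.

$ii)$ The slope does not control the velocity. There are data with arbitrarily small slope and arbitrarily large $\|G(h_0)h_0\|_{L^\infty}$ (Remark~\ref{R:corner}), and Theorem~\ref{T1} applies to them.

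$iii)$ Since $\fract(tJ+\cA)=t\fract J$, we obtain a smoothing estimate which involves only the Lipschitz norm of the data:
$$
tJ(h(t))+(1-C_dm)\int_0^ts\,E(h(s))\dd s\le\cA(h_0)-\cA(h(t))\le\frac{m^2}{2}|\xT^d| .
$$
\end{remark}

The proof in \cite{AB} uses \eqref{ABhyp} to absorb cubic terms into an unweighted norm. Without a bound on the velocity, $v$ may be very large or very small. We therefore keep it as a weight and work inside the fluid, on the level sets of the pressure.

\subsection{The area is not a strong Lyapunov functional}
Set
$$
\overline m=2^{5/4}(1+\sqrt2)=5.742\ldots
$$

\begin{theorem}\label{T2}
Let $d\ge1$ and $m>\overline m$. There is a real analytic function $h_0$ on $\xT^d$, with $\|\nabla h_0\|_{L^\infty}\le m$, such that the solution of \eqref{HS} satisfies
$$
\fract J(h)\Big|_{t=0}>0 .
$$
Thus the area is strictly concave on some time interval $[0,t_1]$.
\end{theorem}

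The example depends only on $x_1$. Its fluid domain is the image of the lower half-plane under a primitive of $(1+re^{-iz})^{-2}$, and for $d=1$ we shall find that
\begin{equation}\label{explicit}
\fract J(h)\Big|_{t=0}=8\pi r^2(r^4+2r^2-1),\qquad 0<r^2<1/2 .
\end{equation}

\begin{remark}
Let $m_d^*$ be the supremum of those $m$ such that the area is convex for every smooth solution of initial slope at most $m$. Theorems~\ref{T1} and~\ref{T2} give
$$
\tfrac1{17}\le m_d^*\le\overline m\quad\text{for all }d,\qquad m_1^*\ge\tfrac15 .
$$
So the critical slope is of order one, uniformly in the dimension. We do not determine its exact value.
\end{remark}

\subsection{Data of arbitrary size}
Convexity can only fail in an initial layer, whose length is bounded independently of the initial slope and of the dimension.

\begin{theorem}\label{T3}
Let $d\ge1$, let $h$ be any smooth solution of \eqref{HS} on $[0,T]$ and set $\delta=\osc h_0$. Then
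\begin{equation}\label{slope}
\|\nabla h(t)\|_{L^\infty}\le\frac{4\delta}{t-3\delta}\qquad\text{for }3\delta<t\le T .
\end{equation}
Consequently, the area is convex for $(4C_d+3)\delta\le t\le T$. This holds for $t\ge71\delta$ in every dimension, and for $t\ge23\delta$ when $d=1$.
\end{theorem}

\begin{remark}
The estimate \eqref{slope} is a quantitative form of the eventual regularity found in \cite{AK}; the new point is the conclusion on the area. The linear dependence on $\delta$ is optimal, as one sees by applying the scaling $h\mapsto k^{-1}h(kt,kx)$, with $k$ a positive integer, to the solution of Theorem~\ref{T2}.
\end{remark}

\section{The second derivative of the area}\label{S:3}

For functions defined in $\Omega$, the operators $\nabla$ and $\Delta$ act on all the variables $X=(x,y)$. Matrices and tensors are measured in the Hilbert--Schmidt norm.

\subsection{The pressure and its level sets}
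Fix $h\in C^\infty(\xT^d)$ and $m>0$ with $|\nabla h|\le m$. Let $\cC$ be the class of bounded smooth functions on $\overline\Omega$ all of whose derivatives of order at least one decay exponentially as $y\to-\infty$. A Fourier expansion in $x$ shows that $\mathcal{H}(\psi)\in\cC$ for smooth $\psi$. This decay ensures the convergence of the integrals below.

The pressure is $Q=\mathcal{H}(h)-y$. It is harmonic, it vanishes on $\Sigma$, and by \cite[Proposition 3.2]{AB}
$$
a:=-\partial_yQ\ \text{ is bounded below by a positive constant on }\overline\Omega .
$$
Hence $Q>0$ in $\Omega$, and each level set $\{Q=s\}$, $s\ge0$, is a smooth graph over $\xT^d$. Define on $\overline\Omega$
$$
v=|\nabla Q|,\qquad n=-\frac{\nabla Q}{v},\qquad \xi=\frac{\nabla_xQ}{a},\qquad c=n\cdot e_y=\frac av=\frac1{\sqrt{1+|\xi|^2}} .
$$
On $\Sigma$ we have $\xi=\nabla h$ and $G(h)h=1-v/c$, so $n$ and $v$ extend the functions introduced earlier. For a horizontal unit vector $e$, the bounded harmonic function $ma-e\cdot\nabla_xQ$ is non-negative on $\Sigma$, hence in $\Omega$. Therefore
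\begin{equation}\label{xi}
|\xi|\le m\quad\text{in }\overline\Omega .
\end{equation}

Let $\Pi=\mathrm{Id}-n\otimes n$ and $\nabla_T=\Pi\nabla$, and set
$$
S=\frac{\nabla^2Q}{v},\qquad W=-\Pi S\Pi,\qquad \omega=-\Pi Sn,\qquad \eta=\frac{\Pi e_y}{c} .
$$
Note that $|\eta|=|\xi|\le m$. The differential of $n$ is $-\Pi S$, so $W$ is the shape operator of the level sets. We extend $\kappa$ to $\overline\Omega$ as their mean curvature $\operatorname{tr}W$. Since $\operatorname{tr}S=0$, we have $\kappa=n\cdot Sn$. Differentiating $v$ and $c$ gives
\begin{equation}\label{grad}
\nabla\log v=-Sn=\omega-\kappa n,\qquad \nabla\log c=-S\eta=W\eta+(\eta\cdot\omega)n .
\end{equation}
Moreover,
\begin{equation}\label{norms}
\begin{gathered}
|S|^2=|W|^2+2|\omega|^2+\kappa^2,\qquad |\nabla n|^2=|W|^2+|\omega|^2\le|\nabla\xi|^2,\\
|\nabla\log c|\le m|\nabla n| .
\end{gathered}
\end{equation}
Here we used that the map $\xi\mapsto n=(-\xi,1)/\sqrt{1+|\xi|^2}$ is $1$-Lipschitz.

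The pointwise bound $\kappa^2\le d|W|^2$ loses a factor $d$. We replace it by a classical identity of Minkowski type (compare \cite{Reilly}).

\begin{lemma}\label{L:Mink}
For every level set $\Gamma$ of $Q$ and every smooth function $f$,
\begin{equation}\label{Mink}
\int_\Gamma f\,(\kappa^2-|W|^2)\,c\dd\sigma=\int_\Gamma(\kappa\eta-W\eta)\cdot\nabla_Tf\;c\dd\sigma .
\end{equation}
\end{lemma}
\begin{proof}
The tangent field $c\eta=e_y-cn$ has covariant derivative $-cW$, and $\dv_\Gamma W=\nabla_T\kappa$ by the Codazzi equations. Hence $\dv_\Gamma\big(c(\kappa\eta-W\eta)\big)=-c(\kappa^2-|W|^2)$. Multiply by $f$ and integrate over the closed manifold $\Gamma$.
\end{proof}

\subsection{The key identity}
Introduce the harmonic functions
$$
w=\mathcal{H}(v^2|_\Sigma),\qquad K=\mathcal{H}(\kappa|_\Sigma).
$$
Note that $K$ and $\kappa$ agree on $\Sigma$ but in general not inside $\Omega$.

\begin{proposition}\label{P:second}
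For a smooth solution of \eqref{HS}, one has $-\fract J(h)=\fractt\cA(h)=B(h)$, where
\begin{align}
B(h)&=\int_\Sigma\big(|\nabla_Tv|^2-v^2|W|^2-\kappa\,\partial_nw\big)\dd\sigma\label{B1}\\
&=E(h)+\int_\Sigma v^2(\kappa^2-|W|^2)\dd\sigma+2\iint_\Omega K|\nabla^2Q|^2\dd X .\label{B2}
\end{align}
\end{proposition}
\begin{proof}
The graph of $h+t$ has the same area as $\Sigma$, and it moves with normal velocity $c(1+\partial_th)=v$. Its pressure is $P(t,x,y)=Q(t,x,y-t)$. Let $D_t$ be the time derivative along the normal trajectories of this graph. The standard variation formulas read
$$
D_t(\mathrm{d}\sigma)=\kappa v\dd\sigma,\qquad D_t\kappa=-\Delta_\Sigma v-|W|^2v .
$$
Since $P$ vanishes on the moving surface, we have $\partial_tP=-v\partial_nP=v^2$ there. The function $\partial_tP$ is harmonic and bounded, so it equals $w$ in the moving frame. Consequently
$$
D_tv=-n\cdot\big(\nabla\partial_tP+v\,(\nabla^2P)n\big)=-\partial_nw-\kappa v^2 .
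$$
Differentiating $\fract\cA=\int\kappa v\dd\sigma$, we get
$$
\fractt\cA=\int_\Sigma\Big(-v\Delta_\Sigma v-v^2|W|^2-\kappa\,\partial_nw-\kappa^2v^2+\kappa^2v^2\Big)\dd\sigma,
$$
which is \eqref{B1}.

Next, $\partial_n(v^2)=-2\kappa v^2$ by \eqref{grad}. The function $v^2-w$ vanishes on $\Sigma$ and its Laplacian is $2|\nabla^2Q|^2$. By Green's formula,
$$
-\int_\Sigma\kappa\,\partial_nw\dd\sigma-2\int_\Sigma\kappa^2v^2\dd\sigma=\int_\Sigma K\,\partial_n(v^2-w)\dd\sigma=2\iint_\Omega K|\nabla^2Q|^2\dd X .
$$
This gives \eqref{B2}.
\end{proof}

Since the slope does not increase in time, Theorem~\ref{T1} follows from Proposition~\ref{P:second} and the next functional inequality, in which time plays no role.

\begin{proposition}\label{P:ineq}
If $h\in C^\infty(\xT^d)$ and $|\nabla h|\le m\le1/C_d$, then
$$
B(h)\ge(1-C_dm)E(h).
$$
\end{proposition}

\section{Strong decay in any dimension}\label{S:4}

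In this section $d\ge1$ is arbitrary and $0<m\le1/17$. We prove that $B\ge(1-17m)E$, which is Proposition~\ref{P:ineq} for $d\ge2$. We set $\gamma=\sqrt{1+m^2}$, so that $1/\gamma\le c\le1$.

\subsection{Two inequalities on the free surface}
Let $A_W$, $A_\kappa$ and $A_\omega$ be the norms in $L^2(\Sigma,\mathrm{d}\sigma)$ of $vW$, $v\kappa$ and $v\omega=\nabla_Tv$. Then $E=A_\kappa^2+A_\omega^2$.

\begin{lemma}\label{L:bdry}
One has
\begin{equation}\label{bdry}
A_W^2-A_\kappa^2\le2.3\,mE\qquad\text{and}\qquad A_\kappa^2\le\tfrac35E .
\end{equation}
\end{lemma}
\begin{proof}
Apply \eqref{Mink} on $\Sigma$ with $f=v^2/c$. By \eqref{grad} we have $\nabla_Tf=f(2\omega-W\eta)$, so
$$
|A_W^2-A_\kappa^2|\le m(A_W+A_\kappa)(2A_\omega+mA_W).
$$
It follows that
\begin{equation}\label{AW}
(1-m^2)A_W\le A_\kappa+2mA_\omega .
\end{equation}
Squaring, we find
$$
A_W^2-A_\kappa^2\le\frac{2m^2A_\kappa^2+4mA_\kappa A_\omega+4m^2A_\omega^2}{(1-m^2)^2}\le\frac{2m+4m^2}{(1-m^2)^2}E\le2.3\,mE .
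$$

For the second inequality we use the Rellich identity, as in \cite[Appendix C]{AB} and \cite{AA}, for the harmonic function $a$. The field $|\nabla a|^2e_y-2(\partial_ya)\nabla a$ is divergence free, and $\partial_ya=c(\partial_na+\eta\cdot\nabla_Ta)$. Hence
$$
\int_\Sigma\big(|\nabla_Ta|^2-(\partial_na)^2-2(\partial_na)\,\eta\cdot\nabla_Ta\big)\,c\dd\sigma=0 .
$$
Therefore, in $L^2(\Sigma,c\dd\sigma)$, the norm of $\partial_na$ is at most $m+\gamma$ times that of $\nabla_Ta$. Since $a=cv$, \eqref{grad} gives $\partial_na=cv(\eta\cdot\omega-\kappa)$ and $\nabla_Ta=cv(\omega+W\eta)$. So
$$
A_\kappa-mA_\omega\le\gamma^{3/2}(m+\gamma)(A_\omega+mA_W).
$$
For $m\le1/17<0.059$ we have $\gamma^{3/2}(m+\gamma)\le1.064$, and \eqref{AW} gives $mA_W\le0.06A_\kappa+0.007A_\omega$. We conclude that $A_\kappa\le1.21A_\omega$, which implies $A_\kappa^2\le\frac35E$.
\end{proof}

\subsection{A Carleson type inequality}
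Introduce the measure and the operator
$$
\mathrm{d}\mu=Q\,a\dd X,\qquad \cL f=\frac1a\Delta(af)=\Delta f+2\nabla\log a\cdot\nabla f .
$$
We write $\|\cdot\|$ for the norm of $L^2(\Omega,\mu)$, and $\|UV\|$ for the norm of $|U|\,|V|$. For a function $U\in\cC$ with values in a Euclidean space, set
$$
N(U)=\int_\Sigma av|U|^2\dd\sigma+2\iint_\Omega|U\cdot\cL U|\dd\mu .
$$
The next lemma is the source of the small factor $m$. The use of a bounded superharmonic weight to obtain a Carleson embedding is the idea of Uchiyama's lemma (see \cite{Nik}). Here it controls only $\nabla n$, and the remaining component $\kappa$ of the Hessian is recovered from Lemma~\ref{L:Mink}.

\begin{lemma}\label{L:Carl}
Let $U\in\cC$ and $N=N(U)$. Then
\begin{gather}
\|\nabla U\|^2\le\tfrac12N,\qquad \|U\nabla n\|^2=\|UW\|^2+\|U\omega\|^2\le2m^2N,\label{C1}\\
\|U\kappa\|\le\|UW\|+2m\|\nabla_TU\| ,\label{C2}
\end{gather}
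and, for every $\lambda>4$,
\begin{equation}\label{C3}
\|US\|^2+\lambda m^2\|\partial_nU\|^2\le\Big(4+\frac\lambda2+\frac8{\lambda-4}\Big)m^2N .
\end{equation}
\end{lemma}
\begin{proof}
Let $f\in\cC$ be non-negative. Green's formula in $\Omega\cap\{y>-b\}$ gives
$$
\iint_{\Omega\cap\{y>-b\}}Q\Delta(af)\dd X=\int_\Sigma avf\dd\sigma-\int_{\xT^d}\big(a^2f+Q\partial_y(af)\big)(x,-b)\dd x .
$$
Letting $b\to+\infty$, we obtain
\begin{equation}\label{Green}
\iint_\Omega\cL f\dd\mu\le\int_\Sigma avf\dd\sigma .
\end{equation}
If $\phi\in\cC$ has a positive lower bound, the Leibniz rule gives
$$
\cL\Big(\frac{|U|^2}{\phi}\Big)=2\phi\Big|\nabla\frac U\phi\Big|^2+\frac{2\,U\cdot\cL U}{\phi}-\frac{|U|^2\cL\phi}{\phi^2} .
$$
Together with \eqref{Green}, this yields
$$
\iint_\Omega\Big(2\phi\Big|\nabla\frac U\phi\Big|^2-\frac{|U|^2\cL\phi}{\phi^2}\Big)\dd\mu\le\frac{N}{\inf\phi} .
$$
The choice $\phi=1$ proves the first half of \eqref{C1}. Now take $\phi=2m^2-|\xi|^2$, so that $m^2\le\phi\le2m^2$ by \eqref{xi}. Since $a\xi=\nabla_xQ$ is harmonic, we have $\cL\xi=0$ and $\cL\phi=-2|\nabla\xi|^2$. Hence $\|U\nabla\xi\|^2\le2m^2N$, and the second half of \eqref{C1} follows from \eqref{norms}.

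By the coarea formula, $\mathrm{d}\mu=s\,c\dd\sigma\dd s$, where $\mathrm{d}\sigma$ is the surface measure on $\{Q=s\}$. Apply \eqref{Mink} with $f=|U|^2$ on each level set and integrate against $s\dd s$. We get
$$
\|U\kappa\|^2-\|UW\|^2\le2m\big(\|U\kappa\|+\|UW\|\big)\|\nabla_TU\| ,
$$
which implies \eqref{C2}.

Finally, let $p=\|\nabla_TU\|$. By \eqref{norms}, \eqref{C2} and \eqref{C1},
$$
\|US\|^2\le2\|U\nabla n\|^2+4mp\|UW\|+4m^2p^2\le m^2\big(4N+4p\sqrt{2N}+4p^2\big).
$$
Also $\|\partial_nU\|^2\le N/2-p^2$. Since $4p\sqrt{2N}-(\lambda-4)p^2\le8N/(\lambda-4)$, we obtain \eqref{C3}.
\end{proof}

We shall apply this lemma to $K$ and to the matrix
$$
M=\frac{\nabla^2Q}{a}=\frac Sc .
$$

\begin{lemma}\label{L:N}
One has $N(M)\le2.15\,E$ and $N(K)\le0.95\,E$.
\end{lemma}
\begin{proof}
Since $aM$ is harmonic, $\cL M=0$. By \eqref{norms} and \eqref{bdry},
$$
N(M)=\int_\Sigma\frac{v^2|S|^2}{c}\dd\sigma\le\gamma\,(A_W^2+A_\kappa^2+2A_\omega^2)\le\gamma(2+2.3m)E\le2.15\,E .
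$$
Since $K$ is harmonic, \eqref{grad} gives $\cL K=2\nabla K\cdot(\omega-\kappa n+\nabla\log c)$. Using \eqref{norms}, then \eqref{C2}, then \eqref{C1}, we get
\begin{align*}
\frac12\iint_\Omega|K\cL K|\dd\mu&\le\|\nabla_TK\|\|K\omega\|+\|\partial_nK\|\|K\kappa\|+m\|\nabla K\|\|K\nabla n\|\\
&\le(1+m)\|\nabla K\|\|K\nabla n\|+2m\|\partial_nK\|\|\nabla_TK\|\\
&\le\Big((1+m)m+\frac m2\Big)N(K).
\end{align*}
As $a\le v$, it follows that $N(K)\le A_\kappa^2+(6m+4m^2)N(K)$. Now $N(K)$ is finite and $6m+4m^2\le106/289$. Therefore $N(K)\le\frac{289}{183}\cdot\frac35E\le0.95\,E$.
\end{proof}

\subsection{The cubic term}
It remains to estimate the last term of \eqref{B2}. We first gain a factor $Q$ by an integration by parts, a standard device in the theory of square functions (see for instance \cite{DJK}).

\begin{lemma}\label{L:cubic}
The integral $I=\iint_\Omega K|\nabla^2Q|^2\dd X$ satisfies $2|I|\le14.5\,mE$.
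\end{lemma}
\begin{proof}
For any smooth function $f$,
$$
\dv\Big(Q\frac f{v^2}\nabla Q\Big)=f-Qv\,\partial_n\Big(\frac f{v^2}\Big).
$$
Take $f=K|\nabla^2Q|^2$, so that $f/v^2=c^2K|M|^2$. There is no boundary term, because $Q=0$ on $\Sigma$ and $f$ decays exponentially. Since $Qv\dd X=\mathrm{d}\mu/c$ and $\partial_nc=c\,\eta\cdot\omega$, we find
$$
I=\iint_\Omega\Big(c|M|^2\partial_nK+2cK\,M\cdot\partial_nM+2cK|M|^2\,\eta\cdot\omega\Big)\dd\mu .
$$
As $c|M|=|S|$, this implies
\begin{equation}\label{I}
|I|\le\|\partial_nK\|\|MS\|+2\|KS\|\|\partial_nM\|+2m\|KS\|\|M\omega\| .
\end{equation}
Apply \eqref{C3} to $K$ with $\lambda=8$ and to $M$ with $\lambda=32$:
\begin{align*}
\|KS\|^2+8m^2\|\partial_nK\|^2&\le10\,m^2N(K),\\
\|MS\|^2+32m^2\|\partial_nM\|^2&\le\tfrac{142}{7}\,m^2N(M).
\end{align*}
By the Cauchy--Schwarz inequality in $\xR^2$, the sum of the first two terms in \eqref{I} is at most
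$$
\big(8m^2\|\partial_nK\|^2+\|KS\|^2\big)^{1/2}\Big(\frac{\|MS\|^2}{8m^2}+4\|\partial_nM\|^2\Big)^{1/2}\le m\sqrt{\tfrac{355}{14}N(K)N(M)} .
$$
By \eqref{C1}, the third term is at most $2\sqrt{20}\,m^3\sqrt{N(K)N(M)}$. Since $\sqrt{355/14}+2\sqrt{20}/289\le5.07$, Lemma~\ref{L:N} gives
$$
2|I|\le10.14\sqrt{0.95\times2.15}\;mE\le14.5\,mE .\qedhere
$$
\end{proof}

\subsection{Proof of Proposition~\ref{P:ineq} for $d\ge2$}
By \eqref{B2} and Lemmas~\ref{L:bdry} and~\ref{L:cubic},
$$
B=E-(A_W^2-A_\kappa^2)+2I\ge(1-2.3m-14.5m)E\ge(1-17m)E .\qed
$$

\section{The one-dimensional case}\label{S:5}

\subsection{Conformal variables}
Let $d=1$. We use the classical conformal description of Hele-Shaw flows (see \cite{GV}). Identify $\Omega$ with its periodic lift to the complex plane. There is a conformal map $Z$ from $\{z=\alpha+i\beta:\beta<0\}$ onto $\Omega$, smooth up to the boundary, such that $Z'$ does not vanish and $Z(z)-z$ is bounded and $2\pi$-periodic. By uniqueness of the harmonic extension, $Q\circ Z=-\beta$, so $v\circ Z=1/|Z'|$. On the real line, write
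$$
\frac1{Z'}=Ve^{-i\theta},\qquad u=\log V .
$$
Then $\theta$ is the angle of the tangent to $\Sigma$, and $\tan\theta=\partial_xh$. Let $\Lambda$ be the Fourier multiplier with symbol $|k|$.

\begin{lemma}\label{L:conf}
One has
\begin{align}
E(h)&=\int_0^{2\pi}V^3\big(u_\alpha^2+(\Lambda u)^2\big)\dd\alpha,\notag\\
B(h)&=\int_0^{2\pi}\Big(VV_\alpha^2-V^3(\Lambda u)^2+V(\Lambda u)\Lambda(V^2)\Big)\dd\alpha .\label{Bconf}
\end{align}
\end{lemma}
\begin{proof}
In these variables $\mathrm{d}\sigma=\mathrm{d}\alpha/V$, the derivative with respect to arc length is $V\partial_\alpha$, and $\partial_n=V\partial_\beta$. The functions $w$ and $\log v$ are bounded and harmonic. Hence $\partial_nw=V\Lambda(V^2)$ and, by \eqref{grad}, $\kappa=-V\Lambda u$. Since $|W|=|\kappa|$, the result follows from \eqref{B1}.
\end{proof}

\subsection{Proof of Proposition~\ref{P:ineq} for $d=1$}
Set
$$
X_1=u_\alpha,\qquad X_2=\Lambda u,\qquad X_3=\frac{\Lambda(V^2)}{2V^2} .
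$$
Then $E=\int V^3(X_1^2+X_2^2)\dd\alpha$ and $B=\int V^3(X_1^2-X_2^2+2X_2X_3)\dd\alpha$. We shall add to the second integrand a function of mean zero which makes it non-negative.

Let $f=1/Z'$ and $g=\log f$. Let $\Phi$ be a bounded periodic holomorphic function in the lower half-plane whose real part on the real line is $V^2/2$. Any bounded periodic holomorphic function $F$, smooth up to the boundary, satisfies $F'=(\partial_\alpha-i\Lambda)\RE F$ on the real line. So
$$
g'=X_1-iX_2,\qquad \Phi'=V^2(X_1-iX_3).
$$
The function
$$
-3f^3(g')^2+4fg'\Phi'-f^{-1}(\Phi')^2
$$
is holomorphic, periodic, and tends to $0$ as $\beta\to-\infty$. Its integral over a period therefore vanishes. Adding its real part to the integrand of $B$, and writing $c=\cos\theta$, $s=\sin\theta$, we obtain $B=\int V^3q\dd\alpha$ with
\begin{align*}
q={}&(1+12cs^2)X_1^2+(3c-1-12cs^2)X_2^2+cX_3^2\\
&+2(7s-12s^3)X_1X_2-6sX_1X_3+2(1-2c)X_2X_3 .
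\end{align*}
Completing the square in $X_3$ gives $q\ge q_{11}X_1^2+2q_{12}X_1X_2+q_{22}X_2^2$, where
\begin{gather*}
q_{11}=1+\frac{s^2}{c}(12c^2-9),\qquad q_{22}=1-\frac{(1-c)^2}{c}-12cs^2,\\
q_{12}=\frac sc\,(3+c-12cs^2).
\end{gather*}
Let $\tau=|\tan\theta|\le m\le1/5$. Then $c^2\ge25/26$, $12c^3\ge11$ and $cs^2=c^3\tau^2$. Also $(1-c)^2/c\le(1-c^3)\tau^2/2$. Hence
$$
q_{11}\ge1,\qquad q_{22}\ge1-12\tau^2,\qquad |q_{12}|\le\tau(4-11\tau^2).
$$
The matrix $(q_{ij})-(1-5\tau)\mathrm{Id}$ thus has non-negative diagonal entries, and its determinant is at least
$$
5\tau(5\tau-12\tau^2)-\tau^2(4-11\tau^2)^2=\tau^2\big(9-60\tau+88\tau^2-121\tau^4\big).
$$
The last factor decreases on $[0,1/5]$ and equals $0.3264$ at $\tau=1/5$. We conclude that $q\ge(1-5m)(X_1^2+X_2^2)$, so $B\ge(1-5m)E$. This completes the proof of Proposition~\ref{P:ineq}, and of Theorem~\ref{T1}.\qed

\subsection{Proof of Theorem~\ref{T2}}
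Let $F$ be holomorphic near the closed unit disc, with $F(0)=1$ and $\RE F>0$, and let $Z$ be a primitive of $F(e^{-iz})$. Then $Z(z)-z$ is bounded and $2\pi$-periodic on the closed lower half-plane. Since $\RE Z'>0$ on this convex set, $Z$ is injective and $\alpha\mapsto\RE Z(\alpha)$ has a positive derivative. Thus $Z$ maps the lower half-plane conformally onto the domain lying under the graph of a real analytic $2\pi$-periodic function $h_0$, whose slope is $\tan\arg Z'$.

We choose
$$
F(\zeta)=(1+r\zeta)^{-2},\qquad 0<r<1/\sqrt2 .
$$
The maximum of $|\arg F|$ on the closed disc is $2\arcsin r<\pi/2$. So $F$ is admissible, and
\begin{equation}\label{sloper}
\|\partial_xh_0\|_{L^\infty}=\tan(2\arcsin r)=\frac{2r\sqrt{1-r^2}}{1-2r^2} .
\end{equation}
Let $\rho=1+r^2$ and $\zeta=e^{-i\alpha}$. Then $V=|1+r\zeta|^2$ and $\Lambda u=2\RE\big(r\zeta/(1+r\zeta)\big)$, so
\begin{gather*}
V=\rho+2r\cos\alpha,\qquad V\Lambda u=2r(r+\cos\alpha),\\
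\Lambda(V^2)=4r\rho\cos\alpha+4r^2\cos2\alpha .
\end{gather*}
The three terms of \eqref{Bconf} are trigonometric polynomials, with mean values
\begin{gather*}
\langle VV_\alpha^2\rangle=2r^2\rho,\qquad \langle V(V\Lambda u)^2\rangle=2r^2\rho+4r^4\rho+8r^4,\\
\langle V(\Lambda u)\Lambda(V^2)\rangle=4r^2\rho .
\end{gather*}
Therefore
$$
B(h_0)=2\pi\big(4r^2\rho-4r^4\rho-8r^4\big)=8\pi r^2(1-2r^2-r^4).
$$
By Proposition~\ref{P:second}, the smooth solution issued from $h_0$ satisfies \eqref{explicit}.

The right-hand side of \eqref{explicit} is positive when $\sqrt2-1<r^2<1/2$. For instance, $r=2/3$ gives $224\pi/729$. As $r^2$ decreases to $\sqrt2-1$, the slope \eqref{sloper} decreases to $\overline m$. This proves the theorem for $d=1$. For $d\ge2$, the function $h(t,x_1)$ solves \eqref{HS} on $\xT^d$, and $J$ is multiplied by $(2\pi)^{d-1}$.\qed

\begin{remark}\label{R:corner}
The same construction with $F(\zeta)=(1-r\zeta)^\varepsilon$, where $r,\varepsilon\in(0,1)$, gives a surface of slope at most $\tan(\pi\varepsilon/2)$. At the point $Z(0)$ one has $1-G(h_0)h_0\ge v=(1-r)^{-\varepsilon}$, which is unbounded as $r\to1$.
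\end{remark}

\section{Eventual convexity for arbitrary data}\label{S:6}

We now prove Theorem~\ref{T3}. The last assertion follows from \eqref{slope} and Propositions~\ref{P:second} and~\ref{P:ineq}, so it suffices to prove \eqref{slope}. We integrate the pressure in time, which is the Baiocchi--Duvaut transform used in \cite{EJ,AK}. We then use a directional monotonicity argument, as is customary for the obstacle problem \cite{Caf}.

We may assume that $\delta>0$ and, after adding a constant, that $0\le h_0\le\delta$. By comparison, $0\le h\le\delta$ at all times. Fix $t>3\delta$.

\smallskip
\emph{Step 1: the integrated pressure.}
The domains $\Omega_s=\{y<h(s,x)+s\}$ expand with normal velocity $v>0$. Extend $P(s,x,y)=Q(s,x,y-s)$ by $0$ outside $\Omega_s$. Since $0\le\mathcal{H}(h)\le\delta$,
\begin{equation}\label{Pbounds}
(s-y)_+\le P(s,x,y)\le(s+\delta-y)_+ .
\end{equation}
Let $D=\Omega_t\cap\{y>\delta\}$. Each $X\in\overline D$ lies on $\partial\Omega_s$ for a unique time $s=s(X)\in[0,t]$. The function $s(X)$ is smooth, and its gradient is $n/v$. Set
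$$
\Psi(X)=\int_0^tP(s,X)\dd s=\int_{s(X)}^tP(s,X)\dd s .
$$
On $\partial\Omega_s$ we have $P=0$ and $\nabla P=-vn$. Hence, in $D$,
\begin{equation}\label{Psi}
\nabla\Psi(X)=\int_{s(X)}^t\nabla P(s,X)\dd s,\qquad \Delta\Psi=1 .
\end{equation}

\smallskip
\emph{Step 2: an estimate on a horizontal plane.}
In the strip $\{\delta\le y\le t\}\subset\overline D$, the bounds \eqref{Pbounds} give $(t-y)^2\le2\Psi\le(t+\delta-y)^2$. So the function
$$
\psi=\Psi-\tfrac14\big((t-y)^2+(t+\delta-y)^2\big)
$$
is harmonic in this strip, and $|\psi|\le L:=\delta t/2$. Let $\ell=(t-\delta)/2$ and $y_1=(t+\delta)/2$. We claim that
$$
|\partial_y\psi|\le L/\ell,\qquad |\nabla_x\psi|\le2L/\ell\qquad\text{on }\{y=y_1\}.
$$
To see this, lift $\psi$ to $\xR^{d+1}$, move the origin to a point of this plane, and let $x_1$ be the coordinate in an arbitrary horizontal direction. We use the maximum principle for bounded harmonic functions in a slab. The odd part of $\psi$ in $y$ is bounded in absolute value by $Ly/\ell$ for $0\le y\le\ell$. Its odd part in $x_1$ is bounded in absolute value by the harmonic function $L(y^2-x_1^2+2\ell x_1)/\ell^2$ for $0\le x_1\le\ell$ and $|y|\le\ell$. Differentiating at the origin proves the claim.

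It follows that, on $\{y=y_1\}$,
$$
|\nabla_x\Psi|\le\frac{2\delta t}{t-\delta},\qquad -\partial_y\Psi\ge\frac t2-\frac{\delta t}{t-\delta}=\frac{t(t-3\delta)}{2(t-\delta)} .
$$

\smallskip
\emph{Step 3: propagation to the free surface.}
Let $m=4\delta/(t-3\delta)$ and let $e$ be a horizontal unit vector. By \eqref{Psi}, the function $-m\partial_y\Psi-e\cdot\nabla_x\Psi$ is harmonic in $\Omega_t\cap\{y>y_1\}$ and vanishes on $\partial\Omega_t$. It is non-negative on $\{y=y_1\}$ by Step~2, hence in the whole of this region.

Divide it by $t-s(X)$ and let $X$ tend to a point of $\partial\Omega_t$. By \eqref{Psi}, we obtain $e\cdot\nabla_xP(t)\le-m\,\partial_yP(t)$ on $\partial\Omega_t$. This means that $e\cdot\nabla h(t)\le m$, which proves \eqref{slope}.\qed

\appendix
\section{Comparison of the dissipation terms}\label{App}

We check that Theorem~\ref{T1} implies \eqref{ABconc} under the assumption \eqref{ABhyp}. Suppose first that $|\nabla h|\le m\le1/17$. On $\Sigma$ we have $1+\partial_th=v/c$, and \eqref{grad} gives $\nabla_T(v/c)=(v/c)(\omega-W\eta)$. The induced metric is at most $c^{-2}$ times the Euclidean one, and the second fundamental form is $-c\nabla^2h$. Hence
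$$
|\nabla\partial_th|\le c^{-2}v\big(|\omega|+m|W|\big),\qquad |\nabla^2h|\le c^{-3}|W| .
$$
Using $\mathrm{d}x=c\dd\sigma$ and then \eqref{bdry}, we get
\begin{align*}
\int_{\xT^d}\frac{(1+\partial_th)^2|\nabla^2h|^2+|\nabla\partial_th|^2}{(1+|\nabla h|^2)^{3/2}}\dd x&\le\gamma^4A_W^2+(A_\omega+mA_W)^2\\
&\le(1+1.2m)(A_W^2+A_\omega^2)\le(1+4m)E .
\end{align*}
Now assume \eqref{ABhyp} and take $m=\sqrt{c_d}$. Comparing $h$ with its translates in time shows that $\min_x\partial_th$ is non-decreasing, so $1+\partial_th\ge1-m$ at all times. Thus \eqref{main} implies \eqref{ABconc} with the constant $1/2$ replaced by
$$
\frac{(1-C_dm)(1-m)^2}{1+4m} .
$$
For $d=1$ we have $m<0.0347$, and this number exceeds $0.67$. For $d\ge2$ we have $m<0.0246$, and it exceeds $0.503$.

\begin{thebibliography}{99}

\bibitem{AA} S.~Agrawal and T.~Alazard, \emph{Refined Rellich boundary inequalities for the derivatives of a harmonic function}, arXiv:2205.04756.

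\bibitem{Aconv} T.~Alazard, \emph{Convexity and the Hele-Shaw equation}, arXiv:2003.02618.

\bibitem{AB} T.~Alazard and D.~Bresch, \emph{Functional inequalities and strong Lyapunov functionals for free surface flows in fluid dynamics}, Interfaces Free Bound. \textbf{26} (2024), 1--30; arXiv:2004.03440.

\bibitem{AK} T.~Alazard and H.~Koch, \emph{The Hele-Shaw semi-flow}, arXiv:2312.13678.

\bibitem{AMS} T.~Alazard, N.~Meunier and D.~Smets, \emph{Lyapunov functions, identities and the Cauchy problem for the Hele-Shaw equation}, Comm. Math. Phys. \textbf{377} (2020), 1421--1459; arXiv:1907.03691.

\bibitem{Caf} L.~A. Caffarelli, \emph{The obstacle problem revisited}, J. Fourier Anal. Appl. \textbf{4} (1998), 383--402.

\bibitem{DJK} B.~Dahlberg, D.~Jerison and C.~Kenig, \emph{Area integral estimates for elliptic differential operators with nonsmooth coefficients}, Ark. Mat. \textbf{22} (1984), 97--108.

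\bibitem{DGN} H.~Dong, F.~Gancedo and H.~Q. Nguyen, \emph{Global well-posedness for the one-phase Muskat problem}, arXiv:2103.02656.

\bibitem{EJ} C.~M. Elliott and V.~Janovsk\'y, \emph{A variational inequality approach to Hele-Shaw flow with a moving boundary}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{88} (1981), 93--107.

\bibitem{GV} B.~Gustafsson and A.~Vasil'ev, \emph{Conformal and potential analysis in Hele-Shaw cells}, Birkh\"auser, 2006.

\bibitem{Nik} N.~K. Nikol'ski\u{\i}, \emph{Treatise on the shift operator}, Springer, 1986.

\bibitem{Reilly} R.~C. Reilly, \emph{Variational properties of functions of the mean curvatures for hypersurfaces in space forms}, J. Differential Geom. \textbf{8} (1973), 465--477.

\bibitem{STT} R.~Schwab, S.~Tu and O.~Turanova, \emph{Well-posedness for viscosity solutions of the one-phase Muskat problem in all dimensions}, arXiv:2404.10972.

\end{thebibliography}

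\end{document}
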